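\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\newcommand{\dd}{\partial}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Growth functions of nil restricted Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrogradsky constructed Phoenix algebras: 3-generated restricted Lie algebras with a nil $p$-mapping whose growth oscillates
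between a quasi-linear function and a function of type $\exp(n/(\ln n)^\lambda)$.
\par
We describe all growth functions of infinite dimensional finitely generated nil restricted Lie algebras, over any field of characteristic $p>0$.
Up to rescaling the argument, they are the strictly increasing functions $f$ such that
$f(N)-f(n)\le (f(cn)-f(n))^{cN/n}$ for a constant $c$ and all $N\ge n$.
Two generators always suffice.
Arbitrary Lie algebras have the same growth functions, so nillity puts no restriction on growth.
We also construct just infinite 2-generated nil restricted Lie algebras whose growth oscillates
between $(1+\epsilon)n$ and any given subexponential function.
\end{abstract}
\maketitle

\section{Introduction}
A restricted Lie algebra is called {\it nil} if its $p$-mapping is nil. This condition is the Lie counterpart of periodicity of a group.
The goal of this paper is to find out how a finitely generated nil restricted Lie algebra can grow.
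The answer is given by Theorem~\ref{T_main}, and Theorem~\ref{T_phoenix} supplies just infinite examples with extreme oscillation.

\subsection{Burnside Problem and nil Lie algebras}
The first infinite dimensional finitely generated nil algebras are due to Golod~\cite{Golod64}. Their growth is exponential.
Nil restricted Lie algebras of polynomial growth, resembling the Grigorchuk group, were found by Petrogradsky~\cite{Pe06} for $p=2$
and by Shestakov and Zelmanov~\cite{ShZe08} for all $p$.
Bartholdi~\cite{Bartholdi15} developed a general theory of such self-similar algebras.
He showed that the Lie algebra of the Grigorchuk group, which has linear growth, is nil over $\mathbb F_2$ but not over $\mathbb F_4$.
Over arbitrary fields of positive characteristic, Petrogradsky~\cite{Pe17,Pe20clover} reached the growth $n(\ln^{(d)}n)^{\kappa+o(1)}$,
where $\ln^{(d)}$ is the $d$-fold iterated logarithm.

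\subsection{Oscillating growth}
Kassabov and Pak~\cite{KasPak13} constructed groups whose growth oscillates between two intermediate functions.
The starting point of our work is the following Lie analogue.

\begin{Theorem}[Petrogradsky~\cite{Pe20flies}]\label{T_Pe}
Let $\ch K=p>0$, $\lambda=\log_2(p-\frac12)$, $d\in\N$, and $\kappa>0$.
There is a 3-generated nil restricted Lie algebra $L$ such that, for all $\epsilon,\delta>0$,
$$ n(\ln^{(d)}n)^{\kappa-\epsilon}\le\g_L(n)\le\exp\big(\delta n/(\ln n)^\lambda\big)\quad\text{for large }n,$$
and each of the inequalities $\g_L(n)\le n(\ln^{(d)}n)^{\kappa+\epsilon}$, $\g_L(n)\ge \exp(n/(\ln n)^{\lambda+\epsilon})$ holds infinitely often.
\end{Theorem}

Greenfeld and Zelmanov~\cite{GrZe22} raised the upper function to an arbitrary subexponential one, for nil Lie algebras in any characteristic $\ne2$.
The price is a larger lower function: $n^{6+\epsilon}$ over countable fields, and an arbitrarily slow superpolynomial function over uncountable ones.

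\subsection{The inverse problem of growth}
Bell and Zelmanov~\cite{BellZel} characterized the growth functions of associative algebras.
Associative nil algebras realize all increasing submultiplicative functions up to an arbitrarily slow distortion of the argument
and an error factor, which is polynomial over countable fields~\cite{GrZe22}.
For Lie algebras, Greenfeld~\cite{Gr26} recently realized every increasing polynomially bounded function, up to constant factors in the argument and in the value.
He also showed that some increasing subexponential functions cannot be realized. His algebras are not required to be nil.

\section{Basic notions: restricted Lie algebras, growth, divided powers}

\subsection{Restricted Lie algebras}
Unless stated otherwise, $K$ is any field of characteristic $p>0$. We put $\N=\{1,2,\dots\}$.
Commutators are right-normed, $H^{(s)}$ is the derived series of $H$, and the $p$-mapping is written $y\mapsto y^p$.
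An ordinary Lie algebra is {\it nil} if all operators $\ad y$ are nilpotent.

Let $L=\Lie_p(X)$ be a restricted Lie algebra generated by $X$, and let $L^\flat=\Lie(X)$ be the ordinary Lie subalgebra generated by $X$.
We use the following standard facts~\cite{JacLie}. The element $(y+z)^p-y^p-z^p$ is a combination of $p$-fold commutators in $y,z$.
The algebra $L$ is spanned by the $p^j$th powers, $j\ge0$, of a basis of $L^\flat$, and $[L,L]=[L^\flat,L^\flat]$.
In particular, a nil algebra $L$ is finite dimensional whenever $L^\flat$ is.

\subsection{Growth}\label{SSgrowth}
Let $X$ be finite. The {\it growth function} $\g_L(n)$ is the dimension of the span of all $[x_1,\dots,x_s]^{p^j}$ with $x_i\in X$ and $sp^j\le n$.
For ordinary Lie algebras only $j=0$ is allowed.
As in~\cite{Pe20flies}, we write $f\sim g$ if there is $C\in\N$ with $f(n)\le g(Cn)$ and $g(n)\le f(Cn)$ for all large $n$.
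No constant factor is allowed in front of the functions.
A positive function $f$ is {\it subexponential} if $\limsup (\ln f(n))/n\le0$.

A (restricted) Lie algebra $L=\bigoplus_{n\ge1}L_n$ is {\it standard graded} if it is generated by $L_1$ and $\dim L_1<\infty$.
We put $L_{(m,n]}=\bigoplus_{m<j\le n}L_j$, so that $\g_L(n)=\dim L_{(0,n]}$.
Every finitely generated (restricted) Lie algebra has the same growth function as a standard graded one.
Indeed, present it as a quotient of a free algebra and replace the ideal of relations by the span of the top homogeneous components of its elements.

\subsection{Divided powers}
A {\it divided variable} $x$ of {\it height} $q=p^S$ gives an algebra with basis $x^{(i)}$, $0\le i<q$,
and product $x^{(i)}x^{(j)}=\binom{i+j}i x^{(i+j)}$, which is zero for $i+j\ge q$.
The operator $\dd_x:x^{(i)}\mapsto x^{(i-1)}$ and its powers $\dd_x^{p^j}$ are derivations, and $\dd_x^q=0$.

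Let $O$ be the tensor product of these algebras over a finite ordered list of variables.
Its augmentation ideal $O^+$ is nilpotent, and $f^p=0$ for $f\in O^+$.
Let $\TT(O)$ be the span of the {\it triangular derivations} $f\dd_x^{p^j}$, where $f$ involves only variables preceding $x$.
It is a restricted Lie algebra.
A variable $x$ contributes to $\dim\TT(O)$ at most the dimension of the algebra of $x$ and the preceding variables.
Also, elements of $\TT(O)$ strictly lower monomials in the lexicographic order in which later variables dominate. Hence
\begin{equation}\label{triang}
\dim\TT(O)\le 2\dim O,\qquad\text{and any product of $\dim O$ operators from $\TT(O)$ is zero.}
\end{equation}
For a restricted Lie algebra $H$ with restricted enveloping algebra $u(H)$, consider the restricted Lie algebra
$$W(O,H)=\TT(O)\ltimes (O\otimes H)\subset \End(O)\otimes u(H).$$
We write $fy$ for $f\otimes y$. Thus $[d,fy]=d(f)y$, $[fy,gz]=fg[y,z]$, and $(fy)^p=f^py^p$.

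\section{Main results}

\subsection{Growth functions of nil algebras}
We call a function $f:\N\to\N$ {\it moderate} if it is strictly increasing and there is an integer $c\ge3$ such that
\begin{equation}\label{moderate}
f(N)-f(n)\le \big(f(cn)-f(n)\big)^{cN/n}\qquad\text{for all } N\ge n\ge1.
\end{equation}

\begin{Theorem}\label{T_main}
Let $K$ be a field, $\ch K=p>0$. The following conditions on a nondecreasing function $f:\N\to\R^+$ are equivalent.
\begin{enumerate}
\item $f\sim\g_L$ for an infinite dimensional finitely generated nil restricted Lie algebra $L$ over $K$.
\item The same holds with $L$ standard graded and 2-generated.
\item $f$ is equivalent to a moderate function.
\item $f\sim\g_L$ for an infinite dimensional finitely generated Lie algebra $L$ over $K$.
\end{enumerate}
In {\rm(iv)}, the algebra can also be chosen standard graded, 2-generated, and nil.
\end{Theorem}

\begin{Corollary}\label{C_submult}
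Let $g:\N\to\R^+$ be nondecreasing, with $g(n)\ge n$ and $g(m+n)\le g(m)g(n)$.
There are a 2-generated nil restricted Lie algebra $L$ and $C\in\N$ such that
$$g(n)\le\g_L(Cn),\qquad \g_L(n)\le 5g(Cn)\qquad\text{for large }n.$$
If, moreover, $2g(n)\le g(C'n)$ for some $C'$ and all large $n$, then $\g_L\sim g$.
\end{Corollary}

Thus the functions $n^\a$ ($\a\ge1$), $n(\ln^{(d)}n)^\kappa$, $\exp(n^\b)$ ($0<\b\le 1$), and $\exp(n/(\ln^{(d)}n)^\kappa)$ all occur.
Both bounds of an oscillation can be prescribed as well.

\begin{Corollary}\label{C_walls}
Let $n\le g_1(n)\le g_2(n)$ be nondecreasing functions such that both sequences $(\ln g_i(n))/n$ are nonincreasing and tend to zero.
Then Corollary~\ref{C_submult} applies to a function $g$ with $g_1\le g\le g_2$ that equals each of $g_1$, $g_2$ infinitely often.
\end{Corollary}

Taking $g_1(n)=n(\ln^{(d)}n)^\kappa$ and $g_2(n)=\exp(n/((\ln n)^\lambda\ln\ln n))$ for large $n$,
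we recover Theorem~\ref{T_Pe}, with two generators and with any $\lambda>0$.

\subsection{Just infinite Phoenix algebras}
A restricted Lie algebra is {\it just infinite} if it is infinite dimensional and all its nonzero restricted ideals have finite codimension.

\begin{Theorem}\label{T_phoenix}
Let $K$ be a field, $\ch K=p>0$. Fix $\epsilon>0$ and a subexponential function $\Phi$.
There is a standard graded 2-generated restricted Lie algebra $G$ with the following properties.
\begin{enumerate}
\item $\g_G(n)\ge\Phi(n)$ for infinitely many $n$.
\item $\g_G(n)\le(1+\epsilon)n$ for infinitely many $n$.
\item $\g_G$ is subexponential, and $\g_G(n)\ge n$ for all $n$.
\item $G$ is nil.
\item $G$ is just infinite.
\end{enumerate}
\end{Theorem}

\subsection{Remarks}
\begin{Remark}
Apart from $\epsilon$, the range in Theorem~\ref{T_phoenix} cannot be widened.
For infinite dimensional nil restricted Lie algebras, the bounds (iii) are forced by (ii), see Corollary~\ref{C_nec} and Lemma~\ref{L_dich}.
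\end{Remark}

\begin{Remark}
Every strictly increasing function with $f(N)\le(3N)^d$ is moderate, because for $c\ge4$ we have
$(f(cn)-f(n))^{N/n}\ge(3n)^{N/n}\ge3N$.
So in positive characteristic, Theorem~\ref{T_main} extends Greenfeld's theorem~\cite{Gr26} to all growth rates and to nil algebras.
\end{Remark}

\begin{Remark}
The algebras built for Theorem~\ref{T_main} need not be just infinite.
We do not determine which moderate functions are realized by just infinite nil algebras, and we do not treat nil algebras in characteristic zero.
\end{Remark}

\subsection{Path to the theorems}
\begin{enumerate}
\item In Section~\ref{S_nec} we prove that inequality~\eqref{moderate} is necessary.
\item In Sections~\ref{S_tower} and~\ref{S_nil} we define Lie algebras by towers of divided power algebras, and prove that they are nil.
Recursively defined pivot elements and their weights come from~\cite{Pe06,ShZe08,Pe17,Pe20flies}.
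Our thin blocks are also related to the inflation of Lie algebras of maximal class~\cite{CMN97}.
The nillity proof is a contraction argument, as for the Grigorchuk group, cf.~\cite{Bartholdi15}.
\item In Section~\ref{S_covers} we interlace two towers. This gives a nil algebra $B$ of linear growth
whose finitely presented covers grow as fast as~\eqref{moderate} permits.
Here we use sparse words, as in~\cite{BellZel,Gr26}.
\item In Section~\ref{S_real} we impose the relations of $B$ with a controlled delay, which yields any subexponential moderate growth.
The idea of adding finite pieces to a slowly growing object is borrowed from~\cite{KasPak13}.
\item In Section~\ref{S_phoenix} we prove Theorem~\ref{T_phoenix}, adapting Grigorchuk's argument for branch groups~\cite{Gri00}.
\end{enumerate}

\section{An inequality for the growth of Lie algebras}\label{S_nec}

\begin{Lemma}\label{L_ineq}
Let $L$ be a standard graded Lie algebra over any field, $n\in\N$, and $\Delta=\dim L_{(n,3n]}$.
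Then $\dim L_{(n,N]}\le(4\Delta)^{N/n}$ for all $N\ge n$.
\end{Lemma}
\begin{proof}
Put $I=\bigoplus_{j>n}L_j$. If $\Delta=0$ then $I=0$, so let $\Delta\ge1$.
The $L/I$-module $M=I/[I,I]$ is generated by a basis $e_1,\dots,e_s$ of $M_{n+1}$.
Let $y_1,\dots,y_t$ be a homogeneous basis of $L/I$. Then $M$ is spanned by the elements $y^\xi e_i=y_1^{\xi_1}\cdots y_t^{\xi_t}e_i$.

Order the pairs $(\xi,i)$ by $|\xi|=\sum\xi_j$, then lexicographically by $\xi$, then by $i$.
Call $(\xi,i)$ {\it normal} if $y^\xi e_i$ is not a combination of the elements given by smaller pairs.
Normal pairs give a homogeneous basis of $M$.
In $U(L/I)$ we have $y^\zeta y^\xi=y^{\zeta+\xi}$ modulo shorter products.
Hence, if $(\xi,i)$ is not normal, neither is $(\zeta+\xi,i)$.

Let $\mathcal B$ be the set of normal pairs of degree at most $3n$, so $|\mathcal B|\le\Delta$.
Take a normal pair $(\xi,i)$ of degree $d$. Read the factors of $y^\xi$ in order, closing a piece as soon as its degree reaches $n$.
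We get $\xi=\eta_1+\dots+\eta_r$, where $n\le\deg y^{\eta_l}<2n$ for $l<r$, and $0\le\deg y^{\eta_r}<n$.
All pairs $(\eta_l,i)$ lie in $\mathcal B$, and $d\ge(r-1)n+n+1>rn$.
So a basis element of $M$ of degree $d$ is determined by a nonempty word in the alphabet $\mathcal B$ of length at most $d/n$.

Since $I$ is positively graded, it is generated as a Lie algebra by homogeneous lifts of this basis.
Thus $L_{(n,N]}$ is spanned by right-normed commutators in the lifts, of degree at most $N$.
Encode such a commutator by concatenating the words of its entries and marking the first letter of each.
The code is a nonempty word of length at most $N/n$ in at most $2\Delta$ letters. There are at most $(4\Delta)^{N/n}$ such words.
\end{proof}

\begin{Lemma}\label{L_ineq_p}
Let $L$ be a standard graded restricted Lie algebra, $n\in\N$, and $\Delta=\dim L_{(n,(p+1)n]}$.
Then $\dim L_{(n,N]}\le(16\Delta)^{N/n}$ for all $N\ge n$.
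\end{Lemma}
\begin{proof}
The space $L_j$ is spanned by $L^\flat_j$ and, if $p\mid j$, by the $p$th powers of a basis of $L_{j/p}$.
By Lemma~\ref{L_ineq}, for real $N\ge n$,
$$\dim L_{(n,N]}\le\Delta+(4\Delta)^{N/n}+\dim L_{(n,N/p]}.$$
The last term vanishes when $N/p\le n$. Iterating, we get
$\dim L_{(n,N]}\le(1+\log_2(N/n))\cdot2(4\Delta)^{N/n}\le(16\Delta)^{N/n}$.
\end{proof}

\begin{Corollary}\label{C_nec}
Let $L$ be an infinite dimensional finitely generated Lie algebra, or nil restricted Lie algebra. Then $\g_L$ is moderate. In particular, $\g_L(n)\ge n$.
\end{Corollary}
\begin{proof}
In both cases the generators generate an infinite dimensional ordinary Lie algebra, so $\g_L(n)\ge n$.
Let $\bar L$ be a standard graded algebra with the same growth function.
If $\bar L_n=0$ for some $n$, then all commutators of length at least $n$ in the generators vanish, and $\g_{\bar L}(N)=O(\ln N)$, a contradiction.
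So $\g_L$ is strictly increasing. Therefore $\Delta\ge2$ in the lemmas above, and $16\Delta\le\Delta^5$.
This gives~\eqref{moderate} with $c=\max\{5,p+1\}$.
\end{proof}

\begin{Lemma}\label{L_dich}
A moderate function $f$ is either subexponential or equivalent to $2^n$.
\end{Lemma}
\begin{proof}
By~\eqref{moderate}, $\limsup_N(\ln f(N))/N\le c(\ln f(cn))/n$ for every $n$.
So this upper limit is finite, and it vanishes if the lower limit does.
\end{proof}

\section{Towers and their pivot elements}\label{S_tower}

\subsection{Blocks}
A {\it tower} is a sequence of {\it blocks}, numbered by $k\ge0$.
Block $k$ has its own ordered list of $\nu_k$ divided variables, all of height $q=q_k=p^{S_k}\ge8$.
It expresses two {\it pivot elements} $a_k,b_k$ through $a_{k+1},b_{k+1}$. We use blocks of two kinds.

A {\it thin block} has one variable $x$, with derivation $\dd$, and
\begin{equation}\label{thin}
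a_k=\dd+x^{(q-1)}b_{k+1},\qquad b_k=x^{(q-2)}a_{k+1}.
\end{equation}
A {\it word block} depends on a word $w_0w_1\cdots w_{r-1}$ in the letters $a,b$, where $w_0=w_1=b$ and $2\le r<q$.
It has variables $x_0,\dots,x_r$, with derivations $\dd_0,\dots,\dd_r$. Putting $e_i=x_i^{(q-1)}\dd_{i+1}$ for $0\le i<r$, we set
\begin{equation}\label{word}
a_k=\dd_0+\sum_{w_i=a}e_i+x_r^{(q-1)}a_{k+1},\qquad b_k=\sum_{w_i=b}e_i+x_r^{(q-1)}b_{k+1}.
\end{equation}

Let $O_k$ be the divided power algebra of block $k$. Put $O_{<k}=O_0\otimes\dots\otimes O_{k-1}$, $Q_k=\dim O_{<k}$, and $\Omega=\bigcup_kO_{<k}$.
Iterating~\eqref{thin} and~\eqref{word}, we write $a_k,b_k$ as infinite sums of derivations.
Only finitely many terms act nontrivially on a given element of $\Omega$, so $a_k,b_k\in\Der\Omega$. They annihilate $O_{<k}$.
Define
$$G_k=\Lie_p(a_k,b_k),\qquad G=G_0.$$
We have $G_k\subset W(O_k,G_{k+1})$ and $G\subset W(O_{<k},G_k)$.
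More generally, let $H$ be any restricted Lie algebra with two chosen elements named $a_k,b_k$.
Then the formulas of blocks $0,\dots,k-1$ define elements $a_0,b_0\in W(O_{<k},H)$, and they are compatible with homomorphisms of $H$.

We always assume that
\begin{equation}\label{Lambda}
\Lambda:=\prod_{k\ge0}\rho_k<\infty,\qquad\text{where}\quad\rho_k=\Big(\frac{q_k}{q_k-1}\Big)^{\nu_k}.
\end{equation}

\subsection{Weights}
We assign weights $\wt a_k=\a_k$, $\wt b_k=\b_k$, and $\wt x^{(i)}=-i\wt\dd_x$, starting with $\a_0=\b_0=1$.
In a thin block put $\wt\dd=\a_k$ and
$$\a_{k+1}=\b_k+(q-2)\a_k,\qquad \b_{k+1}=q\a_k.$$
In a word block put $\wt\dd_i=\omega_i$, where $\omega_0=\a_k$ and $\omega_{i+1}$ is $(q-1)\omega_i+\a_k$ or $(q-1)\omega_i+\b_k$
according as $w_i=a$ or $w_i=b$. Then put
$$\a_{k+1}=(q-1)\omega_r+\a_k,\qquad\b_{k+1}=(q-1)\omega_r+\b_k.$$
Formulas~\eqref{thin} and~\eqref{word} become homogeneous.
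So each $G_k$ is graded by weight, and $G$ is standard graded.

\begin{Lemma}\label{L_weights}
For all $k\ge0$ we have the following.
\begin{enumerate}
\item $\a_k\le\b_k<2\a_k$. In particular, all weights in $G_k$ are at least $\a_k$.
\item $\a_{k+1}\ge(q_k-1)^{\nu_k}\a_k\ge7\a_k$, and $Q_k\le\Lambda\a_k$.
\item If block $k$ is thin, then $\a_{k+1}<q_k\a_k$.
\item Monomials of $O_{<k}$ have weights in $[-3\a_k,0]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The difference $\b_{k+1}-\a_{k+1}$ equals $2\a_k-\b_k$ in a thin block and $\b_k-\a_k$ in a word block.
Claims (i)--(iii) follow by induction.
The lowest weight in $O_k$ is $-(q-1)\a_k$ or $-(q-1)\sum_i\omega_i$. Since $\omega_{i+1}\ge7\omega_i$, it is at least $-2\a_{k+1}$ in both cases.
Summing over the blocks and using (ii), we get (iv).
\end{proof}

\subsection{Relations}
In the next two lemmas, $a_{k+1},b_{k+1}$ are arbitrary elements of a restricted Lie algebra $H$, and we compute in $W(O_k,H)$.

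\begin{Lemma}\label{L_thin}
In a thin block,
$$a_k^{p^j}=\dd^{p^j}+x^{(q-p^j)}b_{k+1}\quad(0\le j\le S_k),\qquad(\ad a_k)^ub_k=x^{(q-2-u)}a_{k+1}\quad(0\le u\le q-2).$$
In particular, $a_{k+1},b_{k+1}\in\Lie_p(a_k,b_k)$.
\end{Lemma}
\begin{proof}
The space $O_kb_{k+1}$ is abelian and $\dd$-invariant. So for $j<S_k$, the $p$th power of $\dd^{p^j}+x^{(q-p^j)}b_{k+1}$
is $\dd^{p^{j+1}}+(\ad\dd^{p^j})^{p-1}(x^{(q-p^j)}b_{k+1})$. This proves the first formula by induction.
The second holds because $x^{(q-1)}x^{(i)}=0$ for $i\ge1$.
\end{proof}

\begin{Lemma}\label{L_word}
In a word block we have the following.
\begin{enumerate}
\item $\Lie(e_1,\dots,e_{r-1})$ is isomorphic to the Lie algebra of strictly upper triangular $r\times r$ matrices,
with $e_i$ corresponding to the matrix unit in position $(i,i+1)$.
\item $\dd_1,\dots,\dd_r,a_{k+1},b_{k+1}\in\Lie_p(a_k,b_k)$.
\end{enumerate}
\end{Lemma}
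\begin{proof}
For $1\le i<j\le r+1$ put $m_{ij}=x_i^{(q-1)}x_{i+1}^{(q-2)}\cdots x_{j-1}^{(q-2)}$. Let $j\le r$.
Then $m_{ij}\dd_j(m_{i'j'})$ equals $m_{ij'}$ if $j=i'$, and is zero otherwise.
Indeed, if $i'<j<j'$ then both factors contain $x_{j-1}$ with exponent at least $q-2$, and in the remaining cases $x_j$ does not occur in $m_{i'j'}$.
Hence the linearly independent derivations $m_{ij}\dd_j$ commute like matrix units. This proves (i).

Moreover, $m_{i,r+1}m_{i',r+1}=0$. So the elements $m_{ij}\dd_j$ and the spaces $m_{i,r+1}H$ span a Lie algebra $\mathfrak n$,
graded by the difference of the two indices, and nilpotent of class at most $r$. It commutes with $\dd_0$.

Write $a_k=\dd_0+\tilde a$ and $b_k=e_0+\tilde b$ with $\tilde a,\tilde b\in\mathfrak n$.
Since $w_1=b$, the element $\tilde a$ does not involve $x_1$, so it commutes with all $x_0^{(u)}\dd_1$. As $q>r$, we get
$$(\ad a_k)^{q-1}b_k=(\ad\dd_0)^{q-1}e_0+(\ad\tilde a)^{q-1}\tilde b=\dd_1.$$
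For $1\le i<r$, the only term of~\eqref{word} involving $x_i$ is $e_i$.
So $(\ad\dd_i)^{q-1}$ maps one of $a_k,b_k$ to $\dd_{i+1}$. Finally, $(\ad\dd_r)^{q-1}$ maps $a_k,b_k$ to $a_{k+1},b_{k+1}$.
\end{proof}

Thus $G=G_0\supset G_1\supset\cdots$. Since $a_k\ne0$ and $\a_k\to\infty$, the algebra $G$ is infinite dimensional.
Let $F_k$ be the free restricted Lie algebra on symbols $a_k,b_k$ of weights $\a_k,\b_k$.

\begin{Lemma}\label{L_stretch}
Let block $k$ be thin. In weights less than $\a_{k+1}$, the kernel of $F_k\to G_k$ is spanned by the monomials of degree at least two in $b_k$,
and $G_k$ has a basis consisting of the elements $a_k^{p^j}$ and $z_u=(\ad a_k)^ub_k$ of these weights.
\end{Lemma}
\begin{proof}
The algebra $F_k$ is the sum of $\Lie_p(z_u\mid u\ge0)$ and the span of the $a_k^{p^j}$, because this sum is a restricted subalgebra containing $a_k,b_k$.
Weights less than $\a_{k+1}$ involve only $j<S_k$ and $u\le q-3$.
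By Lemma~\ref{L_thin}, the images of these $z_u$ lie in $O_k^+a_{k+1}$, so they commute and have zero $p$th powers.
The same lemma shows that the images of these $a_k^{p^j}$ and $z_u$ are linearly independent.
\end{proof}

\section{Nillity and growth of tower algebras}\label{S_nil}

\begin{Theorem}\label{T_nil}
Suppose that blocks $k$ and $k+1$ are both thin for infinitely many $k$. Then $G$ is nil.
\end{Theorem}
\begin{proof}
Fix $y_0\in G$. We define $y_k\in G_k$ recursively.
Call step $k$ {\it short} if block $k$ is thin and $y_k$ has no component of weight $\a_k$.
Put $n_k=q_k/p$ at a short step, and $n_k=\dim O_k$ otherwise.
At a short step, the image of $y_k$ in $\TT(O_k)$ is a combination of the $\dd^{p^j}$ with $j\ge1$.
Together with~\eqref{triang}, this shows that always $y_k^{n_k}\in O_k\otimes G_{k+1}$.
Let $y_{k+1}$ be the image of $y_k^{n_k}$ under the augmentation $O_k\otimes G_{k+1}\to G_{k+1}$, which preserves weights.

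Let blocks $k$ and $k+1$ be thin, and suppose that step $k$ is not short.
By Lemma~\ref{L_weights}, all components of $y_{k+1}$ have weight at least $q_k\a_k>\a_{k+1}$. So step $k+1$ is short.
Hence there are infinitely many short steps, and $n_0\cdots n_{k-1}=o(Q_k)=o(\a_k)$.

If the components of $y_0$ have weights at most $D$, then those of $y_k$ have weights at most $Dn_0\cdots n_{k-1}$.
For large $k$ this is less than $\a_k$, so $y_k=0$.
Finally, if $y_{k+1}^{p^s}=0$, then $y_k^{n_kp^s}$ lies in $O_k^+\otimes G_{k+1}$, which consists of nilpotent operators.
By descending induction, $y_0$ is nil.
\end{proof}

\begin{Lemma}\label{L_linear}
\begin{enumerate}
\item If block $k$ is thin and $n=(q_k-5)\a_k$, then $\g_G(n)\le\Lambda n\,(q_k+S_k)/(q_k-5)$.
\item If all blocks are thin, then $\g_G(n)\le18\Lambda n$ for all $n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let block $k$ be thin and $n+3\a_k<\a_{k+1}$. Put $\tau=n/\a_k+3$.
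By Lemma~\ref{L_weights}(iv), an element of $G\subset W(O_{<k},G_k)$ of weight at most $n$ involves only elements of $G_k$ of weight at most $\tau\a_k$.
By~\eqref{triang} and Lemma~\ref{L_stretch},
\begin{equation}\label{count}
\g_G(n)\le\Lambda\a_k\big(2+\tau+\#\{j\ge0\mid p^j\le\tau\}\big).
\end{equation}
In (i) we have $\tau=q_k-2$, and the claim follows.
For (ii), take the least $k$ with $n+3\a_k<\a_{k+1}$. Then either $k=0$ or $n\ge\a_k-3\a_{k-1}$, so $\a_k\le2n$.
Now~\eqref{count} gives $\g_G(n)\le\Lambda\a_k(2+2\tau)=\Lambda(2n+8\a_k)\le18\Lambda n$.
\end{proof}

\section{Finitely presented covers of a nil algebra of linear growth}\label{S_covers}

For $\sigma\in\{0,1\}$, consider the tower of thin blocks whose heights are determined by
$$Q_k=p^{2^{2k+\sigma}},\qquad k\ge1.$$
In both towers $q_k\ge16$ and $\sum1/q_k<1/2$, so $\Lambda\le2$.
Let $F=\Lie_p(a,b)$ be the free restricted Lie algebra. It maps onto both tower algebras by $a\mapsto a_0$, $b\mapsto b_0$.
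Let $R$ be the intersection of the two kernels, and put $B=F/R$.
By Theorem~\ref{T_nil} and Lemma~\ref{L_linear}, $B$ is a standard graded nil algebra, and
\begin{equation}\label{base}
\dim B_1=2,\qquad\g_B(n)\le72n.
\end{equation}
Let $R(m)$ be the restricted ideal of $F$ generated by $R_{(0,m]}$, and put $B(m)=F/R(m)$.
The ideals $R(m)$ are graded, they increase with $m$, and their union is $R$. Also $B(m)_n=B_n$ for $n\le m$.

\begin{Theorem}\label{T_covers}
There are integers $m_0\ge3$ and $C_1\ge1$ such that for all $m\ge m_0$:
\begin{enumerate}
\item $\g_{B(m)}(N)\le m^{C_1N/m}$ for all $N\ge m$;
\item $\dim B(m)_{(rm,3rm]}\ge m^{(r-1)/3}$ for all $r\in\N$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) Apply Lemma~\ref{L_ineq_p} with $n=\lfloor m/(p+1)\rfloor$. Here $\Delta\le72m$ by~\eqref{base}. For large $m$,
$$\g_{B(m)}(N)\le72m+(16\cdot72m)^{N/n}\le m^{2N/n}\le m^{4(p+1)N/m}.$$

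(ii) Let $m$ be large. Choose $j$ with $3\cdot2^{j-1}\le\log_pm<3\cdot2^j$, write $j=2k+\sigma$, and use the tower with this $\sigma$.
By Lemma~\ref{L_weights},
$$\a_k\le Q_k\le m^{2/3},\qquad\a_{k+1}\ge Q_{k+1}/2>m^{4/3}/2.$$
So we may assume that $10\a_k\le m$ and $m+3\a_k<\a_{k+1}$.
Put $i=\lceil m/\a_k\rceil+3$. Then $i\ge m^{1/3}$ and $m+3\a_k\le i\a_k\le m+4\a_k$.

Let $A$ be the associative algebra with generators $a_k,b_k$ and relations $b_ka_k^lb_k=0$ for $0\le l<i$.
Put $H=\Lie_p(a_k,b_k)\subset A$.
A word that contains $b_k$ twice and is nonzero in $A$ has weight greater than $i\a_k$.
By Lemma~\ref{L_stretch}, every homogeneous element of $F_k$ of weight at most $m+3\a_k$ that vanishes in $G_k$ also vanishes in $H$.

Let $y\in R$ be homogeneous of degree at most $m$. Write its image in $W(O_{<k},F_k)$ as $d+\sum_ffy_f$,
where $d\in\TT(O_{<k})$ and $f$ runs over the monomials of $O_{<k}$.
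By Lemma~\ref{L_weights}(iv), each $y_f$ is homogeneous of weight at most $m+3\a_k$.
Since $y$ vanishes in $G$, we have $d=0$ and all $y_f$ vanish in $G_k$. Therefore they vanish in $H$.
Thus $B(m)$ maps onto $\Lie_p(a_0,b_0)\subset W(O_{<k},H)$, preserving weights.
By Lemma~\ref{L_thin}, applied to blocks $0,\dots,k-1$, the image contains $H$.

Consider $z_u=(\ad a_k)^ub_k\in H$ for $i\le u\le2i$.
Their weights are greater than $m$ and at most $(2i+2)\a_k\le3m$.
In the lexicographic order with $a_k>b_k$, the leading word of $z_{u_1}\cdots z_{u_r}$ is $a_k^{u_1}b_k\cdots a_k^{u_r}b_k$.
This word is nonzero in $A$, and it determines $u_1,\dots,u_r$. So these $z_u$ generate a free associative algebra.
Hence the commutators
$$[z_{u_1},\dots,z_{u_{r-1}},z_{2i}],\qquad i\le u_1,\dots,u_{r-1}<2i,$$
are linearly independent. There are $i^{r-1}\ge m^{(r-1)/3}$ of them, and their weights lie in $(rm,3rm]$.
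\end{proof}

\section{Nil algebras of prescribed growth}\label{S_real}

\begin{Theorem}\label{T_real}
Let $f$ be a subexponential moderate function. There is a graded restricted ideal $J\subset R$ of $F$ such that $L=F/J$ is nil and $\g_L\sim f$.
\end{Theorem}
\begin{proof}
Replace $f(n)$ by $f(288n)-f(288)+2$. This function is equivalent to $f$ and satisfies~\eqref{moderate} with the same $c$.
By~\eqref{base}, we may therefore assume that
\begin{equation}\label{normal}
f(1)=2,\qquad\delta(n):=f(cn)-f(n)\ge288(c-1)n\ge2\g_B(cn).
\end{equation}

{\it Step 1. Relations that may be imposed by degree $t$.}
For $t\in\N$, let $t^-$ be the largest power $c^j\le t$, $j\ge0$. Put
$$h(t)=\min_{c^j\le t}\frac{\ln\delta(c^j)}{c^j}.$$
The function $h$ is positive and nonincreasing. It tends to zero because $f$ is subexponential.
Applying~\eqref{moderate} with $n$ equal to a minimizing power $c^j$, we get
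\begin{equation}\label{future}
f(N)-f(t^-)\le\exp\big(cNh(t)\big),\qquad N\ge t.
\end{equation}
Take $m_0,C_1$ from Theorem~\ref{T_covers}, and fix $\eta>0$ with $6cC_1\eta\le1$ and $\eta h(1)\le(\ln m_0)/m_0$.
Let $\mu(t)$ be the largest integer $m\in[m_0,m_0+t]$ such that
\begin{equation}\label{mu}
(\ln m)/m\ge\eta h(t).
\end{equation}
Then $\mu$ is nondecreasing and tends to infinity. Put $s_t=\dim B(\mu(t))_t$. We claim that
\begin{equation}\label{skeleton}
\sum_{n<t\le cn}s_t\le\delta(n)\qquad\text{whenever $n$ is a power of $c$.}
\end{equation}
Let $n<t\le cn$ and $m=\mu(t)$. If $m\ge t$, then $s_t=\dim B_t$.
By~\eqref{normal}, such $t$ contribute at most $\delta(n)/2$ in total.

Now let $m<t$, and put $X=m^{C_1t/m}$. Theorem~\ref{T_covers}(i) gives $s_t\le X$, and $3\le m<t$ gives $t\le X$.
By maximality, $m+1$ violates~\eqref{mu}, so $(\ln m)/m<2\eta h(t)$. Since $th(t)\le c\ln\delta(n)$, we obtain
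$$X^3\le\exp\big(6C_1\eta\,th(t)\big)\le\delta(n).$$
Thus $s_t\le\delta(n)/t^2$. As $\sum_{t\ge4}t^{-2}<1/2$, the claim follows.

Define a {\it ceiling} $\theta$ by $\theta(0)=0$ and $\theta(t)=f(t^-)+\sum_{t^-<u\le t}s_u$ for $t\ge1$.
By~\eqref{skeleton} and the equality $\theta(1)=2=s_1$,
\begin{equation}\label{ceiling}
\theta(t)-\theta(t-1)\ge s_t,\qquad f(t^-)\le\theta(t)\le f(ct),\qquad t\ge1.
\end{equation}

{\it Step 2. Construction of the ideal.}
We choose subspaces $J_n\subset F_n$ and integers $m_1\le m_2\le\cdots$, starting with $m_1=\mu(1)$.
In this proof $F_n$ denotes the component of $F$ of degree $n$.
Write $\g(n)=\sum_{u\le n}\dim F_u/J_u$.
Suppose that $J_1,\dots,J_{n-1}$ and $m_n$ are chosen, with $\g(n-1)\le\theta(n-1)$ and $m_n\le\mu(n)$. There are two cases.
\begin{itemize}
\item If $\g(n-1)+\dim B(m_n)_n<\theta(n)$, put $J_n=R(m_n)_n$ and $m_{n+1}=m_n$.
\item Otherwise call $n$ a {\it stop}. By~\eqref{ceiling}, $\g(n-1)+s_n\le\theta(n)$.
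So there is a subspace $J_n$ between $R(m_n)_n$ and $R(\mu(n))_n$ for which $\g(n)=\theta(n)$. Put $m_{n+1}=\mu(n)$.
\end{itemize}
In both cases $\g(n)\le\theta(n)$, $m_n\le m_{n+1}\le\mu(n+1)$, and
\begin{equation}\label{sandwich}
R(m_n)_n\subset J_n\subset R(m_{n+1})_n.
\end{equation}
Note that $1$ is a stop.
By~\eqref{sandwich}, commutators of elements of $J_n$ with elements of $F$, and $p$th powers of elements of $J_n$,
lie in components of $R(m_{n+1})$ of degree greater than $n$. These components lie in $J=\bigoplus_nJ_n$.
So $J$ is a restricted ideal. For $L=F/J$ we have
$$\g_L(n)=\g(n)\le f(cn).$$
After a stop $t$, and strictly before the next one, $L_n=B(\mu(t))_n$.

{\it Step 3. The lower bound.}
Fix an integer $C_2\ge6(m_0+1)+9c/\eta$. Let $N$ be a power of $c$, and let $t$ be the last stop not exceeding $C_2N$.
If $t\ge N$, then $\g_L(C_2N)\ge\theta(t)\ge f(t^-)\ge f(N)$.

Let $t<N$. Put $m=\mu(t)\le(m_0+1)N$ and $r=1+\lceil3cN/(\eta m)\rceil$. Then $t<rm$ and $3rm\le C_2N$.
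So $L$ and $B(m)$ have the same components in the degrees $(rm,3rm]$.
By Theorem~\ref{T_covers}(ii), \eqref{mu}, and~\eqref{future},
$$\dim L_{(rm,3rm]}\ge\exp\Big(\frac{cN}\eta\cdot\frac{\ln m}m\Big)\ge\exp\big(cNh(t)\big)\ge f(N)-f(t^-).$$
Since $\g_L(t)=\theta(t)\ge f(t^-)$, we again get $\g_L(C_2N)\ge f(N)$.
Therefore $f(n)\le\g_L(cC_2n)$ for all $n$, and $\g_L\sim f$.

{\it Step 4. Nillity.}
If there were a last stop, $L$ would agree with some $B(m)$, $m\ge m_0$, in all large degrees.
By Theorem~\ref{T_covers}(ii), $\g_L$ would not be subexponential, contrary to $\g_L(n)\le f(cn)$.
So there are infinitely many stops, and $m_n\to\infty$.
By~\eqref{sandwich}, for every $m$ the components of $R(m)$ of large degree lie in $J$.

Let $y\in F$. Since $B$ is nil, $y^{p^s}\in R(m)$ for some $s$ and $m$.
Then $y^{p^{s+l}}$ lies in $R(m)$ and has only components of degree at least $p^l$. So it lies in $J$ for large $l$.
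\end{proof}

\begin{Corollary}\label{C_ordinary}
Every subexponential moderate function is equivalent to the growth function of a standard graded 2-generated nil ordinary Lie algebra.
\end{Corollary}
\begin{proof}
Replace $F$ by the free Lie algebra $F^\flat$, $R$ by $R\cap F^\flat$, and restricted ideals by ideals.
The bound~\eqref{base} persists. Theorem~\ref{T_covers}(i) now follows from Lemma~\ref{L_ineq}.
In the proof of Theorem~\ref{T_covers}(ii), the new cover maps onto $\Lie(a_0,b_0)\subset W(O_{<k},H)$.
This algebra contains the derived algebra of $\Lie_p(a_0,b_0)$, and hence the elements $z_u$ used there.
So Theorem~\ref{T_covers} holds, and Steps 1--3 and the first part of Step 4 are unchanged.

Let $y\in F^\flat$. For some $s$ and $m$, the derivation $(\ad y)^{p^s}$ maps $a$ and $b$, and hence all of $F^\flat$, into the new ideal $R(m)$.
Then $(\ad y)^{p^s+l}$ maps $F^\flat$ into components of $R(m)$ of degree greater than $l$. For large $l$ they lie in $J$.
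\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Clearly (ii) implies (i). By Corollary~\ref{C_nec}, each of (i) and (iv) implies (iii).
Conversely, let $f$ be moderate. If $f$ is subexponential, Theorem~\ref{T_real} and Corollary~\ref{C_ordinary} give (ii), (iv), and the final assertion.

Otherwise $f\sim2^n$ by Lemma~\ref{L_dich}, and we use two classical results.
Over any field, Golod's construction gives a graded associative nil algebra $A$ of exponential growth,
generated by two elements $a,b$ of degree one~\cite{Golod64,Ershov12}.
By Smith's theorem~\cite{Smith76}, if a finitely generated Lie algebra has subexponential growth, then so does its universal enveloping algebra.
The algebras $L=\Lie_p(a,b)\subset A$ and $L^\flat$ are nil and standard graded, and $U(L^\flat)$ maps onto the unital hull of $A$.
So neither $\g_{L^\flat}$ nor $\g_L$ is subexponential. By Corollary~\ref{C_nec} and Lemma~\ref{L_dich}, both are equivalent to $2^n$.
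\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_submult}]
Put $f(n)=\lceil g(n)\rceil+\sum_{j\le n}\lceil\sqrt{g(j)}/j\rceil$. This function is strictly increasing.
Since $1+\ln n\le2\sqrt n\le2\sqrt{g(n)}$, we have $g\le f\le5g$.
Also $\Delta:=f(4n)-f(n)\ge\max\{3,\sqrt{g(n)}\}$, because $\sum_{n<j\le4n}1/j\ge1$.
For $N\ge n$ we get $f(N)\le5g(n)^{2N/n}\le\Delta^{6N/n}$. So $f$ is moderate with $c=6$, and Theorem~\ref{T_main} applies.
Under the last hypothesis, $5g\sim g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_walls}]
Choose $2\le n_1<N_1<n_2<N_2<\cdots$ so that, with $h_j=(\ln g_1(n_j))/n_j$, we have $e^{h_jN_j}\ge g_2(N_j)$ and $g_1(n_{j+1})\ge g_2(N_j)$. Put
$$g(n)=\max\Big\{g_1(n),\ \sup_j\min\{g_2(n),e^{h_jn},g_2(N_j)\}\Big\}.$$
Then $g_1\le g\le g_2$, $g(n_j)=g_1(n_j)$, and $g(N_j)=g_2(N_j)$.
The function $g$ is nondecreasing and $(\ln g(n))/n$ is nonincreasing, since both properties pass to minima and suprema. Hence $g$ is submultiplicative.
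\end{proof}

\section{Just infinite Phoenix algebras}\label{S_phoenix}

We return to an arbitrary tower, with the notation of Section~\ref{S_tower}.

\subsection{Word blocks give fast growth}
\begin{Lemma}\label{L_free}
Let block $k$ be a word block such that $w_1\cdots w_{r-1}$ contains all words of length $\ell$ as subwords.
Then $\g_G(2\ell\a_k)$ is at least the dimension of the component of degree $\ell$ of the free Lie algebra of rank two.
\end{Lemma}
\begin{proof}
Grade $\End O_k$ by $\Z^{r+1}$, using the exponents of the variables.
The operators $\dd_0,e_0,\dots,e_{r-1}$ are homogeneous, with linearly independent degrees.
So the Lie algebra they generate is graded by multidegree in these generators,
and sending $\dd_0,e_0$ to zero defines a homomorphism onto $\Lie(e_1,\dots,e_{r-1})$.

Restrict $\Lie(a_k,b_k)$ to $O_k$, apply this homomorphism, and use Lemma~\ref{L_word}(i).
Then $a_k$ becomes the sum of the matrix units in positions $(i,i+1)$ with $i\ge1$ and $w_i=a$, and similarly for $b_k$.
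Let $y$ be a homogeneous Lie polynomial of degree $\ell$.
The entry $(i,i+\ell)$ of the image of $y(a_k,b_k)$ is the coefficient of $w_i\cdots w_{i+\ell-1}$ in the associative expansion of $y$.
Thus $y\ne0$ implies $y(a_k,b_k)\ne0$. All these elements lie in $G$, and their components have weights at most $\ell\b_k<2\ell\a_k$.
\end{proof}

\subsection{Ideals of tower algebras}
\begin{Lemma}\label{L_branch}
For every $k$ there is $s$ such that $O_{<k}\otimes G_k^{(s)}\subset G$.
\end{Lemma}
\begin{proof}
Put $H=G_{k+1}\subset G_k$. It suffices to show that $O_k\otimes H^{(s)}\subset G_k$ for some $s$.
Indeed, then $O_k\otimes H^{(s+s')}\subset G_k^{(s')}$ for all $s'$, and the lemma follows by induction on $k$.

Let $\mathcal A$ be the set of $f\in O_k$ such that $fH^{(s)}\subset G_k$ for some $s$.
It is a subalgebra containing $1$, since $[fH^{(s)},gH^{(s)}]=fgH^{(s+1)}$. We must prove that $\mathcal A=O_k$.

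Let $t$ be the top divided power of the last variable of the block.
We have $a_k=d+ty$, where $d\in\TT(O_k)$ and $\{y,y'\}=\{a_{k+1},b_{k+1}\}$. So $t[y,y']=[a_k,y']\in G_k$.
The set $\{u\in H\mid tu\in G_k\}$ is an ideal of $H$, and therefore contains $[H,H]$. Thus $t\in\mathcal A$.
For $f\in\mathcal A$ we get $tf\in\mathcal A$, and the formula $[a_k,fu]=d(f)u+tf[y,u]$ shows that $d(f)\in\mathcal A$.
In a thin block $d=\dd$, and we are done.

In a word block, the same argument shows that $\mathcal A$ is stable under $d'=\sum_{w_i=b}e_i$.
By Lemma~\ref{L_word}(ii), it is also stable under $\dd_1,\dots,\dd_r$. So it contains all divided powers of $x_r$.
If it contains $x_{i+1}^{(1)}$, then applying $d$ or $d'$ gives $x_i^{(q-1)}\in\mathcal A$.
Applying $\dd_i$, or $d$ when $i=0$, we get all divided powers of $x_i$. Descending induction gives $\mathcal A=O_k$.
\end{proof}

\begin{Theorem}\label{T_just}
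If a tower algebra $G$ is nil, then it is just infinite.
\end{Theorem}
\begin{proof}
Let $I$ be a restricted ideal and $0\ne y\in I$. Choose $k$ so that $y$ acts nontrivially on $O=O_{<k}$, and put $H=G_k$.
Then $y=d+z$ with $0\ne d\in\TT(O)$ and $z\in O\otimes H$.
Among the nonzero terms $f_0\dd_x^{p^j}$ of $d$, take the one with the earliest variable $x$, and then with the least $j$.
Let $q$ be the height of $x$, and put $f=x^{(p^j)}$, $g=x^{(q-p^j)}$.
Then $d(f)=f_0$ and $fg=0$. Also $f_0g\ne0$, because $f_0$ involves only earlier variables.

Take $s$ from Lemma~\ref{L_branch}. For $u,v\in H^{(s)}$ we have $[z,fu]\in fO\otimes H$, whence
$$f_0g\,[u,v]=[[y,fu],gv]\in I.$$
Commuting with $O\otimes H^{(s+1)}$, we get $f_0gO\otimes H^{(s+2)}\subset I$.
So the largest ideal $\mathfrak a$ of $O$ with $\mathfrak a\otimes H^{(s+2)}\subset I$ is nonzero.

Let $d'+z'\in G$, with $d'\in\TT(O)$ and $z'\in O\otimes H$. For $e\in\mathfrak a$ and $u\in H^{(s+2)}$,
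$$[d'+z',eu]\equiv d'(e)u\pmod{\mathfrak a\otimes H^{(s+2)}}.$$
Since $\mathfrak a+d'(\mathfrak a)$ is an ideal of $O$, we conclude that $d'(\mathfrak a)\subset\mathfrak a$. Thus $\mathfrak a$ is $G$-invariant.

For each variable $x$, some element of $G$ acts as $\dd_x$ on the algebra of $x$ and the preceding variables.
This element is $a_l$ if $x$ is the first variable of block $l$, and $\dd_x$ itself otherwise, by Lemma~\ref{L_word}(ii).
So from a nonzero element of $\mathfrak a$ we can remove the variables one at a time, beginning with the last, and reach a nonzero constant.
Hence $O\otimes H^{(s+2)}\subset I$. By~\eqref{triang}, $\TT(O)$ is nilpotent, so $G/I$ is solvable.

It remains to use Gruenberg's result~\cite{Gruenberg53} that a finitely generated solvable nil Lie algebra $P$ is finite dimensional. We recall the proof.
Let $M$ be the last nonzero term of the derived series. By induction, $P/M$ is finite dimensional, hence finitely presented.
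So $M$ is a finitely generated $U(P/M)$-module.
A basis of $P/M$ acts on $M$ by nilpotent operators, and the Poincar\'e--Birkhoff--Witt theorem gives $\dim M<\infty$.
Applying this to $P=(G/I)^\flat$, we see that the nil algebra $G/I$ is finite dimensional.
\end{proof}

\subsection{Phoenix algebras}
\begin{proof}[Proof of Theorem~\ref{T_phoenix}]
We choose the blocks one after another. Block $k$ is thin if $k\equiv0,1\pmod3$, and is a word block if $k\equiv2\pmod3$.

In the latter case, $\a_k$ is already determined.
By Witt's formula, the component of degree $\ell$ of the free Lie algebra of rank two has dimension $(1+o(1))2^\ell/\ell$.
Since $\Phi$ is subexponential, we can choose $\ell$ so that this dimension is at least $\Phi(2\ell\a_k)$.
Take for $w$ the word $bb$ followed by all words of length $\ell$.

In both cases, we then choose the height $q_k$, a power of $p$, so large that
$$q_k\ge\max\{8,k,\nu_k\},\qquad\rho_k\le(1+\epsilon/2)^{2^{-k-1}}.$$
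Thus~\eqref{Lambda} holds with $\Lambda\le1+\epsilon/2$.
Claim (i) follows from Lemma~\ref{L_free}. Claim (ii) follows from Lemma~\ref{L_linear}(i), because $q_k\to\infty$.
Claims (iv) and (v) are Theorems~\ref{T_nil} and~\ref{T_just}.
Finally, $\g_G$ is moderate by Corollary~\ref{C_nec}, so (iii) follows from (ii) and Lemma~\ref{L_dich}.
\end{proof}

\end{document}
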